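# SINGULAR DIAMETER OF THE LIQUID-GAS COEXISTENCE CURVE OF A MORSE CELL FLUID: AN EQUATION OF STATE WITH ERROR BOUNDS THROUGH THE CRITICAL POINT

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Morse cell fluid with unrestricted cell occupancy is studied near its critical point, without truncating the fluctuation distribution and without a scaling hypothesis. The cells are tetrahedra in three dimensions or squares in two. The small parameters are the weight $\lambda$ of double occupancy and the total attraction $\theta$ beyond neighbouring cells. The isotherms are proved to coincide with those of an Ising ferromagnet with explicitly mixed fields, up to a shift $O(\lambda(\lambda+\theta))$ of the chemical potential. The bound is uniform through the critical point. Closed expressions follow for the two branches of the binodal and for its diameter. At first order in $\lambda$, the increments of the diameter are bounded above and below by constant multiples of those of the Ising energy. The slope of the diameter therefore has the singularity of the specific heat.

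## 1. Introduction

Near the liquid-gas critical point the binodal is shaped by order parameter fluctuations, and its diameter is a small quantity that is sensitive to approximations. Pylyuk, Kozlovskii and Romanik [1] calculated both for a Morse cell fluid with multiple occupancy. They used a quartic fluctuation distribution and an approximate renormalization group. The resulting diameter is exactly rectilinear, and the error is not estimated. Later exact work on cell fluids concerns Curie-Weiss attraction [2,3], for which the critical behaviour is classical.

A singular term $|\tau|^{1-\alpha}$ in the diameter has long been expected. Here $\tau=(T-T_c)/T_c$ and $\alpha$ is the specific heat exponent. The term has been derived exactly for models with a hidden symmetry or an exact transformation to the Ising model [4–7]. For other fluids it rests on the field mixing hypothesis [8], on renormalization group arguments [9], or on approximate treatments of three-body forces [10]. Complete scaling [11] allows a still stronger term $|\tau|^{2\beta}$. A recent discussion is given in [12].

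In the present work, field mixing and the singular term are derived for identical cells with pair forces and no built-in symmetry. Theorem 1 gives the equation of state with error bounds. Theorem 2 gives the diameter, and Theorem 3 determines its singularity. These results concern cells with four faces, rather than the cubes of [1], and small $\lambda$ and $\theta$.

The view of fluid asymmetry as a redundant operator goes back to [9,13]. The new observation is that, with four neighbours, Callen's identity [14] makes the whole first-order asymmetry redundant. The remainder is controlled by comparing derivatives, in the manner of Aizenman and Grimmett [15].

## 2. Model and working expressions

In three dimensions, space is divided by the six families of planes $x_i\pm x_j\in\ell\mathbb Z$. The cells are congruent tetrahedra with congruent faces. Square cells in two dimensions are treated in parallel. In both cases reflections in the faces generate a group $\Gamma$ acting transitively on the cells. The nearest cells to $x$ are its four face neighbours $y\sim x$.

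Particles in different cells interact through the Morse potential evaluated between the cell centres:

$$U(r)=D\big[e^{-2(r-R_0)/a}-2e^{-(r-R_0)/a}\big],\qquad K_{xy}=-\frac{U(|x-y|)}{4k_BT}.$$

Neighbouring centres are placed at distance $R_0$, so $K_{xy}\ge0$. Write $K_{xy}=K$ for $y\sim x$, and let $\theta$ be the sum of the remaining $K_{xy}$ over $y\ne x$. A pair of particles in one cell has energy $U_0$. The grand partition function is

$$\Xi=\sum_{\{n_x\ge0\}}\prod_x z^{n_x}w_{n_x}\exp\Big(4\sum_{x<y}K_{xy}n_xn_y\Big),\qquad w_n=\frac{(2\lambda)^{n(n-1)/2}}{n!},$$

where $z$ is the activity of a cell and $\lambda=\frac12e^{-U_0/k_BT}$. Occupancy may also be capped at some $n_{\max}\ge2$.

For $U_0=U(0)$, both $\lambda$ and $\theta$ tend to zero as $R_0/a\to\infty$ at fixed $K$. We treat them as independent small parameters. In the notation of [1], $\lambda=\frac12e^{-2p}$.

Define $h$ by $\ln z=2h-8K-2\theta$; it will be called the chemical potential. With $\varphi_x=2n_x-1$ and $N$ cells,

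$$\Xi=e^{N(h-2K-\theta/2)}Z,\qquad Z=\sum_{\{n_x\}}\prod_xw_{n_x}\exp\Big(\sum_{x<y}K_{xy}\varphi_x\varphi_y+h\sum_x\varphi_x\Big).$$

The mean occupancy is $\bar n=\frac12(1+P')$, where $P=N^{-1}\ln Z$ and a prime denotes $\partial/\partial h$. Estimates are made on $\Gamma$-symmetric tori, with the tail cut off at the size of the torus, and then $N\to\infty$.

Throughout, $K$ lies in a fixed compact interval $I\subset(0,\infty)$. It contains in its interior the critical coupling $K_c$ of the nearest-neighbour Ising model on the cells. Constants $C$ depend only on $I$.

For a function $f$ of spins $\sigma_x=\pm1$, put

$$\nabla_xf=f|_{\sigma_x=1}-f|_{\sigma_x=-1},\qquad \delta_xf=\max|\nabla_xf|,\qquad \|f\|=\max|f|+\sum_x\delta_xf .$$

A weight $e^H$ is called *attractive* if every $\nabla_xH$ is increasing in $\sigma$. The following known facts will be used.

**(a)** Holley's inequality [16]. If $\nabla_xH\le\nabla_x\tilde H$ everywhere and one of the two weights is attractive, then increasing functions have at least as large a mean under $\tilde H$ as under $H$.

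**(b)** For an attractive weight, $\mathrm{Cov}(\sigma_x,\sigma_y)\ge0$ and
$$|\mathrm{Cov}(f,g)|\le\tfrac14\sum_{x,y}\delta_xf\,\delta_yg\,\mathrm{Cov}(\sigma_x,\sigma_y).$$
This is the FKG inequality applied to the increasing functions $\frac12\sum_x(\delta_xf)\sigma_x\pm f$ and their analogues for $g$ [17].

**(c)** Pair ferromagnets obey the Griffiths inequalities. Their magnetization is concave in a positive field (GHS), and their Gibbs state is unique in a nonzero field [18].

**(d)** Raoufi's theorem [19]. At every $K$, each $\Gamma$-invariant Gibbs state of the zero-field Ising model is a mixture of the plus and minus states. The spontaneous magnetization $m(K)$ is continuous for $K\ne K_c$.

We first sum over multiple occupancy. Let $\sigma_x=1$ for an occupied cell and $\sigma_x=-1$ for an empty one. Then $\varphi_x=\sigma_x+2k_x$, where $k_x$ counts the particles beyond the first. Introduce

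$$H_{\rm I}=\sum_{x<y}K_{xy}\sigma_x\sigma_y+h\sum_x\sigma_x,\qquad \zeta_x=h+\sum_yK_{xy}\sigma_y,\qquad \xi_x=\frac{1+\sigma_x}{2}e^{2\zeta_x}.$$

Then, exactly,

$$Z=\sum_\sigma e^{H_{\rm I}+\psi(\xi)},\qquad e^{\psi(\xi)}=\sum_{\{k_x\ge0\}}\prod_xw_{k_x+1}\xi_x^{k_x}\exp\Big(4\sum_{x<y}K_{xy}k_xk_y\Big).\tag{1}$$

**Lemma 1.** *For small $\lambda$ and arbitrary $\xi_x\in[0,C]$, one has $|\partial\psi/\partial\xi_x-\lambda|\le C\lambda^2$.*

*Proof.* Let $\langle\cdot\rangle_\xi$ be the average over $\{k_x\}$ in (1). Put $V_x=4\sum_yK_{xy}k_y$ and $J=4\sum_yK_{xy}$. Jensen's inequality gives

$$e^{kV_x}\le\sum_y\frac{4K_{xy}}{J}e^{Jkk_y}\le e^{Jk^2}\sum_y\frac{4K_{xy}}{J}e^{Jk_y^2}.\tag{2}$$

The quantity $X=\max_x\langle e^{Jk_x^2}\rangle_\xi$ is finite on a torus for small $\lambda$. Given the other cells, $k_x=k$ has probability at most $w_{k+1}\xi_x^ke^{kV_x}$. Hence

$$X-1\le X\sum_{k\ge1}w_{k+1}C^ke^{2Jk^2}\le C\lambda X .$$

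Thus $X\le1+C\lambda$, and $k_x\ge1$ has probability at most $C\lambda$. Now

$$\frac{\partial\psi}{\partial\xi_x}=\sum_{k\ge1}k\,w_{k+1}\xi_x^{k-1}\big\langle \mathbf 1_{k_x=0}\,e^{kV_x}\big\rangle_\xi .$$

By (2), the term $k=1$ lies between $\lambda(1-C\lambda)$ and $\lambda X$, and the other terms sum to $O(\lambda^3)$. ∎

Set $H_1=H_{\rm I}+\lambda\sum_x\xi_x$ and $P_1=N^{-1}\ln\sum_\sigma e^{H_1}$. This weight is attractive, since each $\xi_x$ is a product of nonnegative increasing one-spin functions.

Because $\sum_y\delta_x\xi_y\le C$, Lemma 1 gives $\delta_x(H_{\rm I}+\psi-H_1)\le C\lambda^2$. It also gives $P'=N^{-1}\langle H_1'\rangle+O(\lambda^2)$, with the average taken in (1). The function $H_1'=\sum_x(\sigma_x+2\lambda\xi_x)$ increases with $\sigma$ and with $h$, and $\nabla_xH_1'\ge2$. Therefore (a) yields

$$P_1'(h-C\lambda^2)-C\lambda^2\le P'(h)\le P_1'(h+C\lambda^2)+C\lambda^2.\tag{3}$$

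## 3. Density as a function of the chemical potential

Introduce the notation

$$S_x=\sum_{y\sim x}\sigma_y,\qquad \Pi_x=\tfrac12(S_x^2-4),\qquad c=\cosh4K,\qquad s=\sinh4K .$$

Thus $\Pi_x$ is the sum of the six pair products of the neighbours of $x$.

For $\lambda=\theta=0$, the conditional mean of $\sigma_x$ is $\tanh\zeta$ with $\zeta=h+KS_x$. The conditional mean of $\xi_x$ is then $e^{2\zeta}-\frac12(1+\tanh\zeta)$. Since $S$ takes only the five values $0,\pm2,\pm4$, we look for five coefficients $f_i(h)$ such that

$$e^{2\zeta}-\tfrac12(1+\tanh\zeta)=f_0+f_1S+f_2\Pi+(f_3+f_4S)\tanh\zeta .\tag{4}$$

At $h=0$ this linear system splits into parts even and odd in $S$. Both determinants are nonzero multiples of

$$2\tanh2K-\tanh4K=\frac{(c-1)^2}{cs}>0 .$$

Hence the $f_i$ exist and are analytic in $(K,h)$ on $I\times[-2h_0,2h_0]$ for some $h_0>0$. Their values and derivatives at $h=0$ are listed in Table 1. They are checked by substituting into (4) and its $h$-derivative, using $\tanh2K=(c-1)/s$ and $\tanh4K=s/c$. We choose $h_0$ so small that $f_2>0$.

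**Table 1.** Coefficients of the identity (4) at $h=0$.

| $i$ | $f_i(0)$ | $f_i'(0)$ |
|---|---|---|
| 0 | $s^2+\frac12$ | $5c^2+2c-1$ |
| 1 | $\frac12s(2c+1)$ | $2cs$ |
| 2 | $\frac12s^2$ | $\frac32s^2$ |
| 3 | $-2c(c+1)-\frac12$ | $2-4c^2$ |
| 4 | $-\frac12cs$ | $-\frac12s(5c+1)$ |

Equation (4) suggests replacing $\xi_x$ by

$$\Phi_x=f_0+f_1S_x+f_2\Pi_x+(f_3+f_4S_x)\sigma_x .$$

The resulting *reference system* $H_0=H_{\rm I}+\lambda\sum_x\Phi_x$ is a pair Ising ferromagnet with the original tail. Its neighbour coupling $K_1$, its additional coupling $K_2\sum_x\Pi_x$ and its field $B$ are given by

$$K_1=K+2\lambda f_4(h),\qquad K_2=\lambda f_2(h),\qquad B=h+\lambda\,[4f_1(h)+f_3(h)].\tag{5}$$

The couplings depend on the chemical potential. This is the field mixing postulated in [8], with explicit coefficients

$$K_1'(0)=-\lambda s(5c+1),\qquad K_2'(0)=\tfrac32\lambda s^2 .$$

Let $P_0=N^{-1}\ln\sum_\sigma e^{H_0}$. Let $\langle\cdot\rangle_*$ denote the reference average and $M=\langle\sigma_x\rangle_*$. The reference density $n_*=\frac12(1+P_0')$ is

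$$n_*(h)=\frac12+\frac12B'M+\frac\lambda2\Big[f_0'+f_2'\langle\Pi_x\rangle_*+f_4'\langle\sigma_xS_x\rangle_*\Big].\tag{6}$$

**Theorem 1.** *There are $\lambda_0>0$ and $C$ such that, for $K\in I$, $|h|\le h_0$ and $\lambda,\theta\le\lambda_0$, the density in the thermodynamic limit satisfies*

$$n_*(h-\varepsilon)\le\bar n(h)\le n_*(h+\varepsilon),\qquad \varepsilon=C\lambda(\lambda+\theta).\tag{7}$$

*Both densities are nondecreasing in $h$. At a discontinuity, either one-sided value may be used.*

*Proof.* For $0\le t\le1$ put

$$H_t=H_{\rm I}+\lambda\sum_x\big[t\xi_x+(1-t)\Phi_x\big],\qquad P_t=N^{-1}\ln\sum_\sigma e^{H_t}.$$

All these weights are attractive, because $f_2>0$ and $2\lambda|f_4|\le K$.

Let $\chi=\sum_y\mathrm{Cov}_t(\sigma_x,\sigma_y)$, which is independent of $x$. Conditional spin probabilities are bounded away from zero, so (b) gives $\chi\ge\mathrm{Var}_t\,\sigma_x\ge1/C$. We have $H_t'=\sum_x\sigma_x+\lambda W$, with $\delta_xW\le C$ and $|W'|\le CN$. Using (b) again,

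$$P_t''=N^{-1}\big[\mathrm{Var}_tH_t'+\lambda\langle W'\rangle_t\big]\ge(1-C\lambda)\chi-C\lambda\ge\chi/2 .\tag{8}$$

Next, $\partial_tP_t=\lambda\langle\xi_x-\Phi_x\rangle_t$. Write

$$\zeta_x=h+KS_x+\vartheta_x,\qquad \tfrac12\nabla_xH_t=\zeta_x+b_x .$$

The tail field obeys $\|\vartheta_x\|\le3\theta$. Also $\|b_x\|+\|b_x'\|\le C\lambda$. Indeed, for $y\neq x$ the contribution of $\xi_y$ to $b_x$ has norm at most $C\lambda K_{xy}$, and these bounds are summable.

The function $\xi_x-\Phi_x$ is affine in $\sigma_x$. Its mean is therefore unchanged when $\sigma_x$ is replaced by the conditional mean $\tanh(\zeta_x+b_x)$. This gives $\partial_tP_t=\lambda\langle r_x\rangle_t$, where

$$r_x=\tfrac12e^{2\zeta_x}-f_0-f_1S_x-f_2\Pi_x+\big(\tfrac12e^{2\zeta_x}-f_3-f_4S_x\big)\tanh(\zeta_x+b_x).$$

For each value of $S_x$, this is a smooth function of $(h,\vartheta_x,b_x)$. By (4), it vanishes for all $h$ when $\vartheta_x=b_x=0$. Consequently

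$$\|r_x\|+\|r_x'\|\le C(\lambda+\theta).$$

Differentiating in $h$, and using (b) and (8), we obtain

$$|\partial_tP_t'|=\lambda\,\big|\langle r_x'\rangle_t+\mathrm{Cov}_t(r_x,H_t')\big|\le C\lambda(\lambda+\theta)\,\chi\le\varepsilon P_t'' .\tag{9}$$

The susceptibility, which diverges at the critical point, has dropped out of the comparison.

By (9), $P_t'(h+(1-t)\varepsilon)$ is nonincreasing in $t$, while $P_t'(h-(1-t)\varepsilon)$ is nondecreasing. Hence

$$P_0'(h-\varepsilon)\le P_1'(h)\le P_0'(h+\varepsilon).$$

Since $P_1''\ge1/C$, the additive errors in (3) can be absorbed into the shift of $h$. This proves (7) on every torus. The functions $P$ and $P_0$ are convex, so their derivatives converge at continuity points as $N\to\infty$. Doubling $C$ covers the one-sided values. ∎

## 4. Density in limiting cases

The first limiting case is a vanishing reference field. Since $B'=1+O(\lambda)$, the equation $B=0$ has a unique solution

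$$h_\sigma=-\lambda\Big[2s(2c+1)-2c(c+1)-\tfrac12\Big]+O(\lambda^2),\tag{10}$$

which is analytic in $K$ and $\lambda$.

Near $h_\sigma$ the couplings (5) vary by $O(\lambda|B|)$. By (a), a change of the couplings is dominated by a field change of the same order. The reference state therefore tends to the plus or minus state as $h\to h_\sigma\pm0$.

Let $m_*$ be the spontaneous magnetization at $h_\sigma$, where

$$K_1=K-\lambda cs+O(\lambda^2),\qquad K_2=\tfrac12\lambda s^2+O(\lambda^2).$$

Equation (6) and Table 1 give the liquid and gas branches:

$$
\begin{aligned}
n_{L,G}={}&\frac12\pm\frac{m_*}{2}\big[1+\lambda(8cs-4c^2+2)\big]\\
&+\frac\lambda4\Big[2(5c^2+2c-1)+3s^2\langle\Pi_x\rangle_*-s(5c+1)\langle\sigma_xS_x\rangle_*\Big]+O(\lambda^2).
\end{aligned}\tag{11}
$$

By Theorem 1, the isotherm of the fluid crosses the whole interval $(n_G,n_L)$ within the window $|h-h_\sigma|\le\varepsilon$. This holds however close the temperature is to the critical one.

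The second limiting case is $\theta=0$ in three dimensions. Here the window contains a true discontinuity. The argument combines Gaussian domination [20] with the forbidden-gap idea of Biskup and Chayes [21].

Let $G$ be the Green function of the Laplacian on the cell graph. For a finite set $A$ of cells, put $\gamma_A=|A|^{-2}\sum_{x,y\in A}G(x,y)$. In three dimensions $\gamma_A\to0$ along large balls.

**Lemma 2.** *Let $d=3$, $\theta=0$ and $1\le n_{\max}<\infty$. If the Gibbs state is unique, then $\mathrm{Var}\big(|A|^{-1}\sum_{x\in A}n_x\big)\le C\gamma_A$.*

*Proof.* Up to one-cell terms, a bond $e$ has weight $\exp[-2K(\nabla_en)^2]$, where $\nabla_en$ is the difference of the occupancies at its ends. Fix one family of parallel planes. Take a torus with one period normal to the planes and two periods parallel to them. Any plane of the family, together with the opposite one, divides the torus into mirror halves. Each bond that is cut joins two mirror-image cells.

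For real numbers $j_e$ on the bonds crossing this family, let $Z(j)$ be the partition function with $\nabla_en$ replaced by $\nabla_en-j_e$. The reflection inequality of [20] gives $Z(j)^2\le Z(j^+)Z(j^-)$. Here $j^\pm$ are the reflected halves of $j$, set to zero on the cut.

Take a maximizer of $Z$ with the fewest nonzero entries. If it had a nonzero entry, reflecting across that bond would give a maximizer with fewer. Hence $Z(j)\le Z(0)$. At second order in $j$ this reads

$$\Big\langle\Big(\sum_ej_e\nabla_en\Big)^2\Big\rangle\le\frac1{4K}\sum_ej_e^2 .$$

By uniqueness, the tori for all six families have the same limit state. The Cauchy-Schwarz inequality then extends the bound, with an extra factor 6, to every finitely supported $j$.

Now minimize over unit flows $j$ from the uniform distribution on $A$ to that on a distant translate of $A$. As the distance grows, the infimum of $\sum_e j_e^2$ tends to $2\gamma_A$. The left side tends to twice the variance in question, since a unique state is mixing. ∎

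A mixture of the Ising plus and minus states with weights $\kappa$ and $1-\kappa$ has

$$\mathrm{Var}\Big(|A|^{-1}\sum_{x\in A}\sigma_x\Big)\ge4\kappa(1-\kappa)m^2.\tag{12}$$

Apply Lemma 2 with $n_{\max}=1$ and $h=0$, and let $K\uparrow K_c$. A limit state is invariant and has zero magnetization. Thus (d) and (12) force $m(K_c)=0$, as in [22]. For squares this is classical [23]. Since $m$ is also right-continuous, it is continuous on all of $I$.

**Proposition.** *Let $d=3$, $\theta=0$, $2\le n_{\max}<\infty$ and $K>K_c$. For small $\lambda$, the density jumps at a chemical potential within $C\lambda^2$ of $h_\sigma$. The two ends of the jump tend to $\frac12(1\mp m)$ as $\lambda\to0$.*

*Proof.* The occupancy variables are ferromagnetically coupled. The Gibbs state is therefore unique wherever $\bar n$ is continuous in $h$, by the argument of [24]. Along any sequence of such points with $\lambda,h\to0$, a limit state is an invariant zero-field Ising Gibbs state. By (d), (12) and Lemma 2, it is the plus or the minus state.

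At all continuity points with $|h-h_\sigma|\le2\varepsilon$, the density is therefore within $o(1)$ of one of the values $\frac12(1\pm m)$. By (7), (11) and $m_*\ge m(K_1)\to m$, both alternatives occur. A monotone function with this property has a jump between them. ∎

## 5. Order parameter and diameter of the coexistence curve

Let $\langle\cdot\rangle_K$ be the plus state of the nearest-neighbour Ising model in zero field. Put $E(K)=\langle\sigma_xS_x\rangle_K$. This is proportional to the Ising energy, and the specific heat per cell is $\frac12k_BK^2\,dE/dK$. Define

$$\mathcal D(K)=\frac{5c^2+2c-1}{2}+\frac{3s^2}{4}\langle\Pi_x\rangle_K-\frac{s(5c+1)}{4}E(K).\tag{13}$$

We read the liquid and gas densities off the actual isotherm, just outside the window of Section 4:

$$\bar n_\pm=\bar n(h_\sigma\pm\eta).$$

**Theorem 2.** *Let $\lambda,\theta,\eta\to0$ with $\eta\ge\lambda+\theta$. Then, uniformly in $K\in I$,*

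$$\bar n_+-\bar n_-=m(K)+o(1),\qquad \frac{\bar n_++\bar n_-}{2}=\frac12+\lambda\mathcal D(K)+o(\lambda).\tag{14}$$

*The same formulas hold with $n_L,n_G$ in place of $\bar n_+,\bar n_-$.*

*Proof.* By compactness, it suffices to consider sequences along which $K$ converges. As $\lambda$, $\theta$ and $B$ tend to zero, every limit of reference states is an invariant zero-field Ising Gibbs state. By (d), even correlations converge to their plus-state values. The same argument shows that $\mathcal D$ is continuous.

For $B\ge0$, taking the plus state at $B=0$, we also have $M\to m$. The upper bound holds for any limit state. The lower bound follows from $M\ge m(K_1)$ and the continuity of $m$. With (11), this proves the assertion about $n_{L,G}$.

Since $\varepsilon\le C\lambda\eta$, Theorem 1 reduces (14) to the same statement for $n_*$ at points $h_\pm=h_\sigma\pm\eta+O(\lambda\eta)$. Put $B_\eta=B'(h_\sigma)\eta$. At these points $B=\pm B_\eta+O(\lambda\eta)$. The quantities $K_1$, $K_2$ and $B'$ differ from their values at $h_\sigma$ by $O(\lambda\eta)$.

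Let $M_\sigma(B)$ be the magnetization with the couplings frozen at $h_\sigma$. By (a) and spin reversal, both $M(h_+)$ and $-M(h_-)$ lie between $M_\sigma(B_\eta-C\lambda\eta)$ and $M_\sigma(B_\eta+C\lambda\eta)$. Concavity bounds the length of this interval by

$$C\lambda\,\big[M_\sigma(2\eta)-M_\sigma(\eta/2)\big]=o(\lambda),$$

because both magnetizations tend to $m$.

The terms $B'M$ in (6) therefore cancel in the half-sum up to $o(\lambda)$. By Table 1, the bracket in (6) tends to $2\mathcal D(K)$. The formula for the difference follows from $|M|\to m$. ∎

The two correlations in (13) enter with opposite signs, so their singularities could conceivably cancel. The next theorem shows that they do not.

**Theorem 3.** *For all $K<\tilde K$ in $I$,*

$$C^{-1}\big[E(\tilde K)-E(K)\big]\le\mathcal D(\tilde K)-\mathcal D(K)\le C\big[E(\tilde K)-E(K)\big].\tag{15}$$

*Proof.* Drop the index $x$, and let $Q$ be the product of the four neighbouring spins. For $|S|=0,2,4$, the pair $(\Pi,Q)$ equals $(-2,1)$, $(0,-1)$, $(6,1)$ respectively. Callen's identity gives $E=\langle S\tanh KS\rangle_K$. Evaluating at the three values of $|S|$, we find

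$$E=\frac{c-1}{s}+\frac{s}{2c}\big(1+\langle\Pi\rangle_K\big)-\frac{(c-1)^2}{2cs}\langle Q\rangle_K .\tag{16}$$

Substitution in (13) gives

$$\mathcal D=3c+\frac{(c-1)^2}{8c}\Big[(c+1)\langle\Pi\rangle_K+(5c+1)\big(1+\langle Q\rangle_K\big)\Big].\tag{17}$$

Every coefficient in (17) is positive and increasing in $K$.

Let $\Delta$ denote the increment from $K$ to $\tilde K$. By the Griffiths inequalities, $\langle\Pi\rangle$, $\langle Q\rangle$ and $E$ are nonnegative and nondecreasing. Put $L=\Delta K+\Delta\langle\Pi\rangle$. Equation (16) gives $\Delta E\le CL$ and $\Delta\langle Q\rangle\le CL$. Equation (17) then gives

$$L/C\le\Delta\mathcal D\le CL .$$

It remains to prove $L\le C\Delta E$.

Let $p=\sigma_x\sigma_y$ and $q=\sigma_x\sigma_{y'}$ for two distinct neighbours $y,y'$ of $x$. In a finite volume with plus boundary conditions, the Griffiths inequalities give $d\langle p\rangle/dK\ge\mathrm{Var}\,p\ge1/C$. Hence $\Delta K\le C\Delta E$.

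Lebowitz's inequality [25] states that, for spin products $p,q$ and $\tilde K\ge K$,

$$\langle p\rangle_{\tilde K}-\langle p\rangle_K\ge\big|\langle pq\rangle_{\tilde K}\langle q\rangle_K-\langle pq\rangle_K\langle q\rangle_{\tilde K}\big| .$$

Here $pq=\sigma_y\sigma_{y'}$ and $\langle q\rangle_K\ge\tanh K$. It follows that

$$\tanh K\;\Delta\langle\sigma_y\sigma_{y'}\rangle\le\Delta\langle p\rangle+\Delta\langle q\rangle\le\Delta E .$$

Summing over the six pairs gives $\Delta\langle\Pi\rangle\le C\Delta E$. ∎

The first-order diameter $\frac12+\lambda(T)\mathcal D(K)$ now separates into an analytic and a singular part:

$$\frac12+\lambda(T)\,\mathcal D(K_c)+\lambda(T)\big[\mathcal D(K)-\mathcal D(K_c)\big].$$

Since $\lambda(T)$ is analytic, the first two terms give the rectilinear law. By (15), the last term is positive for $K>K_c$, and it has bounded slope if and only if the Ising specific heat is bounded.

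For square cells, Onsager's solution [23] shows that the last term is of exact order $\lambda|\tau|\ln(1/|\tau|)$, with $\tau$ measured from $K_c$. At $K_c$ one has $c=3$, $E=2\sqrt2$ and $\langle\Pi\rangle=2+8/\pi-8/\pi^2$ [23]. Therefore

$$\mathcal D(K_c)=5+\frac{48}{\pi}-\frac{48}{\pi^2}\approx15.4 .$$

For tetrahedral cells, the last term has whatever exponent the three-dimensional Ising energy has. With the accepted value $\alpha\approx0.110$ [26], which is not proved here, it is of exact order $\lambda|\tau|^{1-\alpha}$.

The upper bound in (15) leaves no room for a stronger term $|\tau|^{2\beta}$ at order $\lambda$. This agrees with the analyticity of (10), which means that there is no Yang-Yang anomaly at this order.

## 6. Conclusions

The equation of state of a short-range Morse cell fluid has been obtained with an error bound that remains valid at the critical point. Multiple occupancy acts at first order as the explicit field mixing (5). The binodal is given by (11) and the diameter by (13) and (14). Its singular part is proved to be comparable to the Ising energy, with an amplitude that does not vanish. This contribution is absent from the rectilinear diameter of [1].

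The results have three limitations. First, they require four neighbours. With six neighbours there are three independent odd functions of $S$, while (4) supplies only two, so cubic cells are not covered. Second, the singularity is that of the first-order coefficient, and the limit $\tau\to0$ at fixed $\lambda$ is controlled only through (7). The constants have not been optimized, and no numerical accuracy for sodium is claimed. Third, the accuracy $o(\lambda)$ in (14) refers to densities read at a vanishing distance $\eta$ from $h_\sigma$. For the ends of the exact jump, only accuracy $o(1)$ has been proved.
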